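\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{Beating One Half for Two-Stage Spanning Trees and Matroids}
\author{Claude}
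\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-stage stochastic maximum-weight spanning tree problem and its generalization to matroids. An independent set is chosen under known weights. New weights are then drawn from a known distribution, and the set is extended under those weights. The goal is to maximize the expected total weight. Acting in only one of the two stages gives a $1/2$-approximation. Escoffier, Gourv\`es, Monnot, and Spanjaard \cite{EGMS10} improved this to $K/(2K-1)$ for $K$ scenarios, which tends to $1/2$ as $K$ grows. We give a polynomial-time $0.597$-approximation for every matroid and any number of scenarios. The guarantee holds against the natural linear relaxation, whose integrality gap we show is at most $\sqrt3-1\approx0.732$, already for spanning trees.

The algorithm rounds the first-stage fractional solution with negative dependence, and only afterwards discards elements independently. Its analysis rests on a second-order differential inequality for the expected nullity of a subsampled random set, which holds in all contractions of the matroid at once. Consequently the rounding needs no information about the second stage. The result extends to distributions that are available only through samples.
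\end{abstract}

\section{Introduction}

In the two-stage maximum-weight spanning tree problem, each edge of a graph can be taken now, at a known weight, or later, at a weight that depends on a random scenario. We first commit to a forest $I$. A scenario $\theta$ is then drawn from a known distribution $\D$, and we complete $I$ to a spanning tree. Edges of $I$ earn their first-stage weights, and the added edges earn their weights in scenario $\theta$. The problem makes sense for any matroid, with independent sets in place of forests.

This is the basic tradeoff between committing and waiting, for the constraints under which the one-stage problem is solved by the greedy algorithm. It models, for example, selling a limited number of assets over two dates, or assigning flexible workers to present and future tasks \cite{TSMS26}. The difficulty is that a first-stage choice can block a future element through a circuit of any length.

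Kong and Schaefer \cite{KS06} introduced the corresponding problem for matchings. They observed that the better of two myopic policies, taking everything now or waiting for the scenario, is a $1/2$-approximation. Escoffier et al.\ \cite{EGMS10} studied the complexity of the spanning tree version and obtained the ratio $K/(2K-1)$ for $K$ scenarios; see also \cite{Par21}. To our knowledge, it has remained open whether any constant larger than $1/2$ is achievable for an unbounded number of scenarios, even for spanning trees.

\subsection{Our Results}

We answer this question affirmatively, for all matroids. Let $c^*$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:cstar}
e^{1-c}=(1+e)(1-c).
\end{equation}
Numerically, $0.5979<c^*<0.598$. Below, $n$ is the number of elements and $K$ is the size of the support of $\D$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, there is a randomized $\poly(n,K,1/\epsilon)$-time algorithm for the two-stage maximum-weight matroid problem whose expected weight is at least $c^*-\epsilon$ times the value of the natural linear relaxation. In particular, two-stage maximum-weight spanning tree has a polynomial-time $0.597$-approximation.
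\end{theorem}

This exceeds $K/(2K-1)$ for every $K\ge4$. We do not determine the best possible ratio, but we bound what the relaxation can certify.

\begin{theorem}\label{thm:gap}
There are instances of two-stage maximum-weight spanning tree on which the ratio of the optimum to the value of the relaxation is at most $\sqrt3-1+o(1)$.
\end{theorem}

For edge-weighted two-stage bipartite matching with vertex arrivals, the analogous relaxation can be rounded with factor $2\sqrt2-2\approx0.828$ \cite{PSW25}. Theorem~\ref{thm:gap} shows that this factor is not attainable for spanning trees.

Our rounding sees only the first-stage part of the fractional solution. It therefore also solves an online problem, in which a fractional independent set arrives in two parts and every element must be selected with probability at least $c$ times its fractional value.

\begin{corollary}\label{cor:rounding}
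The best factor for rounding a fractional independent set in two stages lies between $c^*$ and $\sqrt3-1$. The lower bound holds for all matroids, and the upper bound holds already for graphic matroids.
\end{corollary}

\paragraph{Sample-based bounds.}
The support of $\D$ may be exponentially large, or $\D$ may be unknown. Independent samples suffice in that case.

\begin{corollary}\label{cor:samples}
Suppose that no scenario offers an independent set of second-stage weight more than $\Lambda$ times the optimum, where $\Lambda\ge1$. Then $O(\Lambda^2n/\epsilon^2)$ samples from $\D$ suffice for a $(c^*-\epsilon)$-approximation, with constant probability over the samples and in time polynomial in $n$, $1/\epsilon$, and the number of samples.
\end{corollary}

\subsection{Our Techniques}

We solve the relaxation, round its first-stage part $x$ to a set $I$ with marginals $cx$, and extend $I$ optimally once the scenario is known. Pollner, Saberi, and Wikum \cite{PSW25} use this template for bipartite matching. They analyze it by showing that a negatively dependent first stage does at least as well as suitable independent choices.

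Such a comparison is of no use for matroids. Consider $K_{2,m}$ with hubs $s$ and $t$, let $x=1/2$ on every edge, and let the second stage offer the edge $st$. The relaxation can take $st$ in full. However, independent sampling with marginals $cx$ connects $s$ to $t$ with probability $1-(1-c^2/4)^m$, which tends to $1$ for every fixed $c>0$.

Our remedy concerns the order of two operations. We first round $x$ at full scale to an independent set $B$, and then keep each element of $B$ with probability $c$. In the example, $B$ may well connect $s$ to $t$. But $B$ is a forest, so it does so along a single path, and this path survives with probability $c^2$.

In general, the second-stage rank of a set $F$ drops by exactly the nullity of $I$ in the matroid obtained by contracting $F$. We therefore study the expected nullity $D(t)$ when elements of $B$ are kept with probability $t$. Independence of $B$ bounds $D(1)$ by the rank of $F$. What we need is that $D$ falls faster than linearly as $t$ decreases, and this is our main technical contribution.

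The first derivative of $D$ counts elements that lie on circuits, and the second counts pairs of elements in series. An element that lies on a circuit and is in series with nothing must be spanned by the circuits that avoid it. Negative dependence and the constraints of the relaxation bound the number of such elements. The result is a linear differential inequality of second order, which we solve exactly.

The negative dependence we need is the \emph{weak negative regression} of Qiu and Singla \cite{QS22}. We obtain it in an arbitrary matroid by running the greedy algorithm on a random weight vector, drawn uniformly from a polar body of the matroid polytope. The resulting probabilities are the barycentric coordinates of Wachspress and Warren \cite{War96,JSWD05}, and the volumes involved appear in Panzer's work on the Hepp bound \cite{Pan23}. We give a self-contained proof of the properties that we use.

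\subsection{Further Related Work}

The minimization version behaves differently: two-stage minimum spanning tree admits logarithmic approximations and is logarithmically hard \cite{DRS05,FFK06}. For the maximization version, Adasme et al.\ \cite{AALL15} study linear formulations, and Li, Liu, and Zhou \cite{LLZ21} formulate the matroid problem as submodular maximization. The objective there is not monotone. A recent paper \cite{TSMS26} considers the matroid problem under distributional ambiguity and tail risk.

Two-stage matching problems are studied in \cite{KS06,KKU08,EGMS10,FNS21,PSW25}, and online rounding of fractional matchings in \cite{NSW25}. Offline, pipage and swap rounding \cite{CCPV11,CVZ10} round points of a matroid polytope while preserving marginals. Weighted uniform spanning trees satisfy stronger negative dependence properties than we need \cite{FM92}, but these properties fail for uniformly random bases of general matroids. First-order differential inequalities for random subsets are a standard tool for bounding correlation gaps \cite{CCPV11}.

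\section{Model and Preliminaries}

We work in a slightly more general model. The first stage consists of a matroid $M$ on a set $E$, with weights $w\in\R^E_{\ge0}$. A scenario $\theta\sim\D$ consists of a set $E^\theta$ disjoint from $E$, weights $w^\theta\in\R^{E^\theta}_{\ge0}$, and a matroid $M^\theta$ on $E\cup E^\theta$ whose restriction to $E$ is $M$. Matroids are given by independence oracles, and $n$ is an upper bound on $|E\cup E^\theta|$.

For a set $I$ that is independent in $M$, define
\[
\rec_\theta(I)=\max\{w^\theta(J): J\subseteq E^\theta,\ I\cup J\text{ independent in }M^\theta\},
\qquad
\val(I)=w(I)+\E_{\theta\sim\D}[\rec_\theta(I)].
\]
We write $\OPT=\max_I\val(I)$. An algorithm is an $\alpha$-approximation if its first-stage set satisfies $\E[\val(I)]\ge\alpha\cdot\OPT$.

The problem from the introduction is the case in which $E^\theta$ contains one parallel copy of each element of $E$. Weights are nonnegative, so requiring $I\cup J$ to be a basis changes nothing.

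\paragraph{Matroid notation.}
The polytope $P(M)$ is the convex hull of the indicator vectors of independent sets. If $r$ is the rank function, then $P(M)=\{x\ge0: x(S)\le r(S)\text{ for all }S\}$ \cite{Edm70}. The contraction $M/F$ has rank function $S\mapsto r(S\cup F)-r(F)$.

Let $N$ be a matroid with rank function $\rho$ and closure operator $\cl$. The \emph{nullity} of a set $S$ is $\eta(S)=|S|-\rho(S)$, and $\cyc(S)$ is the union of the circuits contained in $S$. The map $\cyc$ is monotone. The elements of $S\setminus\cyc(S)$ are the coloops of the restriction to $S$, so
\begin{equation}\label{eq:cyc}
\eta(S)-\eta(S-j)=\one[j\in\cyc(S)]\quad(j\in S),
\qquad
\rho(\cyc(S))=|\cyc(S)|-\eta(S).
\end{equation}

\paragraph{Rounding a two-stage fractional independent set.}
In the online rounding problem, an adversary fixes in advance a matroid $M'$ on $E\cup E'$ and a point $(x,y)\in P(M')$. A scheme sees only $x$ and the restriction of $M'$ to $E$, and chooses $I\subseteq E$. It then sees the rest and chooses $J\subseteq E'$ with $I\cup J$ independent. The scheme has \emph{factor} $c$ if $\Pr[j\in I]\ge cx_j$ for all $j\in E$ and $\Pr[f\in J]\ge cy_f$ for all $f\in E'$.

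\paragraph{Subsampling and negative dependence.}
For a random set $B$ and $t\in[0,1]$, let $B_t$ be obtained by keeping each element of $B$ independently with probability $t$.

\begin{definition}[Weak negative regression \cite{QS22}]
A random set $B\subseteq E$ with marginals $x_j=\Pr[j\in B]$ satisfies \emph{weak negative regression} (WNR) if, for every $j\in E$ and every nondecreasing function $h$ on subsets of $E-j$,
\[
\E\bigl[\one[j\in B]\cdot h(B-j)\bigr]\le x_j\cdot\E[h(B-j)].
\]
\end{definition}

\begin{fact}\label{fact:thin}
If $B$ satisfies WNR with marginals $x$, then $B_t$ satisfies WNR with marginals $tx$.
\end{fact}

\begin{proof}
The function $\bar h(S)=\E[h(S_t)]$ is nondecreasing whenever $h$ is. The coin for $j$ is independent of everything else, so
\[
\E\bigl[\one[j\in B_t]\,h(B_t-j)\bigr]=t\,\E\bigl[\one[j\in B]\,\bar h(B-j)\bigr]\le tx_j\,\E[\bar h(B-j)]=tx_j\,\E[h(B_t-j)].\qedhere
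\]
\end{proof}

\section{LP Relaxation and Two-Stage Algorithm}

\paragraph{LP relaxation.}
The relaxation has one first-stage vector, shared by all scenarios, and one second-stage vector for each scenario:
\begin{equation}\label{LP}\tag{LP}
\max\quad w\cdot x+\E_{\theta\sim\D}[w^\theta\cdot y^\theta]
\qquad\text{s.t.}\qquad (x,y^\theta)\in P(M^\theta)\quad\text{for every }\theta.
\end{equation}
The indicator vectors of an optimal policy are feasible, so the optimal value $L$ of \eqref{LP} is at least $\OPT$. Matroid polytopes can be separated in polynomial time, so the ellipsoid method solves \eqref{LP} \cite{GLS88}.

\paragraph{Algorithmic framework.}
The first stage uses the following rounding lemma, which is proved in Appendix~\ref{app:deferred}. For $x\in P(M)$ and $\epsilon\in(0,1/2)$, define
\[
\tilde x_j=\begin{cases}(1-\epsilon)x_j&\text{if }x_j\ge\epsilon/n,\\0&\text{otherwise.}\end{cases}
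\]

\begin{lemma}\label{lem:wnr}
Let $M$ be a matroid and let $x\in P(M)$.
\begin{enumerate}
\item[(i)] There is a random independent set with marginals $x$ that satisfies WNR.
\item[(ii)] In time $\poly(n,1/\epsilon)$, one can sample an independent set whose law is within total variation distance $\epsilon$ of a WNR distribution on independent sets with marginals $\tilde x$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsf{Round-Thin-Extend}}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} an optimal solution $(x,y)$ of \eqref{LP}, and parameters $c\in(0,1]$ and $\epsilon\in(0,1/2)$
\STATE Sample an independent set $B$ from $x$ using Lemma~\ref{lem:wnr}(ii)
\STATE Keep each element of $B$ independently with probability $c$, and commit to the resulting set $I$
\STATE Observe $\theta$, and greedily compute a maximum-weight $J\subseteq E^\theta$ that is independent in $M^\theta/I$
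\STATE \textbf{Return} $I\cup J$
\end{algorithmic}
\end{algorithm}

The first-stage weight is determined by the marginals, so the work lies in bounding the weight of $J$.

\paragraph{Second-stage structure.}
Fix a scenario and a set $F\subseteq E^\theta$. Let $r$ be the rank function of $M^\theta$. Let $N$ be the restriction of $M^\theta/F$ to $E$, with rank function $\rho$ and nullity $\eta$. The next lemma expresses the second stage in terms of $N$.

\begin{lemma}\label{lem:contract}
Let $(x,y)\in P(M^\theta)$, and put $\delta=r(F)-y(F)\ge0$.
\begin{enumerate}
\item[(i)] If $I\subseteq E$ is independent in $M$, then the rank of $F$ in $M^\theta/I$ equals $r(F)-\eta(I)$. In particular, $\eta(I)\le r(F)$.
\item[(ii)] Every $S\subseteq E$ satisfies $x(S)\le\rho(S)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the rank in question is $r(F\cup I)-|I|=r(F)+\rho(I)-|I|$, and ranks are nonnegative. For (ii), feasibility gives $x(S)+y(F)\le r(S\cup F)=\rho(S)+r(F)$.
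\end{proof}

\section{Approximation Guarantee}

We begin with the integrality gap, since the instance is also a useful example of how the first stage blocks the second.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $a=\sqrt3-1$. The graph has two hubs $s,t$ and further vertices $v_1,\dots,v_m$. The edges $v_is$ and $v_it$ have first-stage weight $a/m$, and the edges $v_iv_j$ have first-stage weight $0$. A scenario is a uniformly random pair $\{i,j\}$. It gives weight $1$ to $v_iv_j$ and weight $0$ to all other edges.

Set $x=1/2$ on every edge at a hub, and let $y^\theta$ be $1$ on $v_iv_j$. To check feasibility, take the tree that contains $v_iv_j$, joins $v_j$ to $t$, and joins every other $v_\ell$ to $s$. Its average with the tree obtained by exchanging $s$ and $t$ is $(x,y^\theta)$. Hence $L\ge1+a$.

Now consider a first-stage forest. We may assume that it has no edge of weight $0$. Suppose that $pm$ of the vertices $v_\ell$ are joined to a hub. The forest has at most $pm+1$ edges. These $pm$ vertices lie in at most two components, so at least $(pm)^2/4-pm/2$ pairs of them are connected. The edge $v_iv_j$ is therefore blocked with probability at least $p^2/2-1/(m-1)$. It follows that
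\[
\OPT\le\max_{p\in[0,1]}\Bigl(ap+1-\frac{p^2}2\Bigr)+O(1/m)=1+\frac{a^2}2+O(1/m).
\]
Finally, $(1+a^2/2)/(1+a)=\sqrt3-1$.
\end{proof}

\paragraph{Unweighted analysis.}
Define
\[
u(t)=t-1+e^{-t}=\int_0^t s\,e^{s-t}\,ds .
\]
The following lemma is the core of the paper. It does not require $B$ to be independent in $N$.

\begin{lemma}[Main lemma]\label{lem:main}
Let $N$ be a matroid on $E$ with rank function $\rho$ and nullity $\eta$, and let $\delta\ge0$. Let $B\subseteq E$ satisfy WNR, with marginals $x$ such that $x(S)\le\rho(S)+\delta$ for all $S\subseteq E$. Put $D(t)=\E[\eta(B_t)]$. Then the ratio $(D(t)-\delta t)/u(t)$ is nondecreasing on $(0,1]$. In particular,
\[
D(t)\le\delta t+e\,u(t)\bigl(D(1)-\delta\bigr)\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
We first interpret the derivatives of $D$, using the Margulis--Russo formula. For fixed $B$, the expectation of $\eta(B_t)$ is the multilinear extension of $\eta$, evaluated with all coordinates in $B$ equal to $t$. Write $\nabla_j\eta(S)=\eta(S+j)-\eta(S-j)$. This quantity does not depend on whether $j\in S$. Differentiating the multilinear extension, and then averaging over $B$, shows that $D$ is a polynomial with
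\[
tD'(t)=\E\sum_{j\in B_t}\nabla_j\eta(B_t),
\qquad
t^2D''(t)=\E\sum_{\substack{i,j\in B_t\\ i\ne j}}\nabla_j\nabla_i\eta(B_t),
\]
where the second sum is over ordered pairs. For distinct $i,j\in S$, equation \eqref{eq:cyc} gives
\[
\nabla_j\nabla_i\eta(S)=\one[i\in\cyc(S)]-\one[i\in\cyc(S-j)].
\]
For $j\in S$, let $\sigma_j(S)$ be the number of elements $i\ne j$ that belong to $\cyc(S)$ but not to $\cyc(S-j)$. Since $\cyc(S-j)\subseteq\cyc(S)$, we obtain
\begin{equation}\label{eq:derivs}
tD'(t)=\E\,|\cyc(B_t)|,
\qquad
t^2D''(t)=\E\sum_{j\in B_t}\sigma_j(B_t).
\end{equation}

Next we compare these two counts. Suppose that $j\in\cyc(S)$ and $\sigma_j(S)=0$. Then $\cyc(S)-j=\cyc(S-j)$. The element $j$ lies on a circuit contained in $\cyc(S)$, and so $j\in\cl(\cyc(S-j))$. Consequently, every set $S$ satisfies
\begin{equation}\label{eq:count}
|\cyc(S)|\le\sum_{j\in S}\sigma_j(S)+\sum_{j\in S}\one\bigl[j\in\cl(\cyc(S-j))\bigr].
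\end{equation}

We bound the last sum using negative dependence. Its $j$th indicator is a nondecreasing function of $S-j$. Thus
\begin{align*}
\E\sum_{j\in B_t}\one\bigl[j\in\cl(\cyc(B_t-j))\bigr]
&\le\sum_{j\in E}tx_j\Pr\bigl[j\in\cl(\cyc(B_t-j))\bigr]&&\text{(Fact~\ref{fact:thin})}\\
&\le t\,\E\bigl[x\bigl(\cl(\cyc(B_t))\bigr)\bigr]&&\text{(monotonicity)}\\
&\le t\bigl(\E[\rho(\cyc(B_t))]+\delta\bigr)&&\text{(hypothesis on $x$)}\\
&=t\bigl(tD'(t)-D(t)+\delta\bigr).&&\text{(by \eqref{eq:cyc} and \eqref{eq:derivs})}
\end{align*}
Take expectations in \eqref{eq:count} with $S=B_t$, and divide by $t$. This gives
\begin{equation}\label{eq:ode}
tD''(t)-(1-t)D'(t)-D(t)+\delta\ge0\qquad\text{for }t\in(0,1].
\end{equation}

It remains to solve this inequality. Let $Z(t)=D(t)-\delta t$ and $Y(t)=Z'(t)+Z(t)$. Then
\[
tY'-Y=tZ''-(1-t)Z'-Z=tD''-(1-t)D'-D+\delta\ge0,
\]
so $\varphi(t)=Y(t)/t$ is nondecreasing on $(0,1]$. We have $Z(0)=0$ and $(e^tZ(t))'=e^tY(t)$. Hence
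\[
\frac{Z(t)}{u(t)}=\frac{\int_0^t s\,e^{s}\,\varphi(s)\,ds}{\int_0^t s\,e^{s}\,ds}.
\]
The numerator is finite because $s\varphi(s)=Y(s)$ is a polynomial. The right-hand side is the average of a nondecreasing function over $(0,t]$, with weights that do not depend on $t$. It is therefore nondecreasing in $t$. The final inequality of the lemma follows from $u(1)=1/e$ and $D(0)=0$.
\end{proof}

The function $s\mapsto e^s-(1+e)s$ decreases strictly from $1$ to $-1$ on $[0,1]$, and its zero is $1-c^*$. Since $e\,u(c)=e^{1-c}-e(1-c)$, we conclude that
\begin{equation}\label{eq:choice}
e\,u(c)\le1-c\qquad\text{for all }c\in[0,c^*].
\end{equation}

\begin{lemma}\label{lem:rank}
Let $(x,y)\in P(M^\theta)$, and let $B$ be a random independent set of $M$ that has marginals $x$ and satisfies WNR. For every $c\in[0,c^*]$ and every $F\subseteq E^\theta$, the expected rank of $F$ in $M^\theta/B_c$ is at least $c\cdot y(F)$.
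\end{lemma}

\begin{proof}
Take $N$ and $\delta=r(F)-y(F)$ as in Lemma~\ref{lem:contract}. Part (ii) of that lemma is the hypothesis of Lemma~\ref{lem:main}. Part (i) gives $D(1)\le r(F)$, that is, $D(1)-\delta\le y(F)$. By Lemma~\ref{lem:main} and \eqref{eq:choice},
\[
D(c)\le c\,\delta+e\,u(c)\,y(F)\le c\,\delta+(1-c)\,y(F).
\]
By part (i) again, the expected rank of $F$ in $M^\theta/B_c$ is
\[
r(F)-D(c)=y(F)+\delta-D(c)\ge c\,y(F)+(1-c)\,\delta\ge c\,y(F).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:tight}
Lemma~\ref{lem:main} is sharp. Let $N$ consist of $q$ parallel elements, let $\delta=0$, and let $B$ contain each element independently with probability $1/q$. Then $D(t)=t-1+(1-t/q)^q$, which tends to $u(t)$.

Negative dependence also cannot be dropped from Lemma~\ref{lem:rank}. Put $x=1/q$ on the edges of $K_{q,q}$, and put $y=1$ on a spanning tree $F$ of the right side. This point is feasible, because it is the average of the trees in which every left vertex picks one neighbor. The star $B$ at a uniformly random left vertex has marginals $x$. However, the expected rank of $F$ after contracting $B_c$ is at most $(1-c)q$, while $y(F)=q-1$. For large $q$, this rounding cannot beat $1/2$.
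\end{remark}

\paragraph{Weighted analysis.}
The set $B$ does not depend on $F$, so we can apply Lemma~\ref{lem:rank} to all weight thresholds together.

\begin{lemma}\label{lem:weighted}
Under the hypotheses of Lemma~\ref{lem:rank}, every weight vector $w^\theta\ge0$ satisfies $\E[\rec_\theta(B_c)]\ge c\cdot w^\theta\cdot y$.
\end{lemma}

\begin{proof}
Let $F_\tau=\{f\in E^\theta:w^\theta_f>\tau\}$. The greedy algorithm in $M^\theta/B_c$ selects a basis of each set $F_\tau$. So $\rec_\theta(B_c)$ is the integral over $\tau\ge0$ of the rank of $F_\tau$ in $M^\theta/B_c$. By Lemma~\ref{lem:rank}, its expectation is at least $c\int_0^\infty y(F_\tau)\,d\tau=c\cdot w^\theta\cdot y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg} with a rational $c\in[c^*-\epsilon,c^*]$. Every non-loop $j\in E$ has $w_j\le\OPT\le L$, and every loop has $x_j=0$. Therefore
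\[
w\cdot x-w\cdot\tilde x\le\epsilon\,w\cdot x+\sum_{j:\,x_j<\epsilon/n}w_jx_j\le2\epsilon L.
\]
Since $0\le\tilde x\le x$, we have $(\tilde x,y^\theta)\in P(M^\theta)$ for every $\theta$.

Suppose first that $B$ is drawn exactly from the WNR distribution with marginals $\tilde x$. Then Lemma~\ref{lem:weighted} gives
\[
\E[\val(I)]\ge c\,w\cdot\tilde x+c\,\E_{\theta}[w^\theta\cdot y^\theta]\ge(c-2\epsilon)L.
\]
The function $\val$ takes values in $[0,L]$, so the sampling error in Lemma~\ref{lem:wnr}(ii) costs at most $\epsilon L$. The algorithm thus obtains at least $(c^*-4\epsilon)L$. Replacing $\epsilon$ by $\epsilon/4$ completes the proof.
\end{proof}

\paragraph{Rounding two-stage fractional independent sets.}
We pass from weighted bounds to bounds for each element by the usual separation argument for contention resolution schemes \cite{CVZ14}.

\begin{proof}[Proof of Corollary~\ref{cor:rounding}]
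Draw $B$ by Lemma~\ref{lem:wnr}(i) and choose $I=B_{c^*}$. This uses only first-stage information, and it gives $\Pr[j\in I]=c^*x_j$.

Let $Q\subseteq\R^{E'}_{\ge0}$ be the set of marginal vectors of $J$, over all randomized rules for extending $I$. The set $Q$ is compact, convex, and down-closed. If $c^*y\notin Q$, then some $v\ge0$ satisfies $c^*\,v\cdot y>\max_{z\in Q}v\cdot z$. This maximum is the expected weight of the best extension of $I$ under the weights $v$, which contradicts Lemma~\ref{lem:weighted}. Hence $c^*y\in Q$.

Conversely, a scheme with factor $c$, applied to a solution of \eqref{LP}, yields a policy of value at least $cL$. Theorem~\ref{thm:gap} then gives $c\le\sqrt3-1$.
\end{proof}

\section{Two-Stage Selection from Samples}

Suppose that $\D$ can only be sampled. We run the first stage of Algorithm~\ref{alg} on the empirical distribution, and the second stage on the scenario that actually occurs. There are at most $2^n$ first-stage decisions, so the standard analysis of sample averages applies \cite{KSH02}. The next theorem implies Corollary~\ref{cor:samples}.

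\begin{theorem}\label{thm:samples}
Suppose that $\rec_\theta(\emptyset)\le\Lambda\cdot\OPT$ for every scenario $\theta$, and let $\epsilon,\beta\in(0,1/2)$. Draw
\[
m\ge\frac{\Lambda^2}{2\epsilon^2}\Bigl(n\ln2+\ln\frac2\beta\Bigr)
\]
independent scenarios, and apply Theorem~\ref{thm:main} to their empirical distribution. With probability at least $1-\beta$ over the samples, the first-stage set satisfies $\E[\val(I)]\ge(c^*-3\epsilon)\OPT$.
\end{theorem}

\begin{proof}
Let $\widehat{\val}$ and $\widehat{\OPT}$ denote the objective and the optimum for the empirical distribution. For every independent set $S$, we have $0\le\rec_\theta(S)\le\Lambda\cdot\OPT$. Hoeffding's inequality gives
\[
\Pr\bigl[\,|\widehat{\val}(S)-\val(S)|>\epsilon\,\OPT\bigr]\le2\exp(-2m\epsilon^2/\Lambda^2)\le\beta\,2^{-n}.
\]
With probability at least $1-\beta$, none of these events occurs. In that case $\widehat{\OPT}\ge(1-\epsilon)\OPT$, and
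\[
\E[\val(I)]\ge\E[\widehat{\val}(I)]-\epsilon\,\OPT\ge(c^*-\epsilon)(1-\epsilon)\OPT-\epsilon\,\OPT\ge(c^*-3\epsilon)\OPT.\qedhere
\]
\end{proof}

\section{Discussion}

We have shown that $1/2$ is not the limit for two-stage spanning trees, or for any matroid. The integrality gap of \eqref{LP} lies between $0.597$ and $0.733$, and its exact value remains open.

By Remark~\ref{rem:tight}, a better ratio will not come from sharpening Lemma~\ref{lem:main} under its present hypotheses. One source of further gains is that our rounding ignores the scenarios entirely. A rounding that uses them could try to keep $B$ from spanning valuable second-stage elements in the first place. It would also be interesting to beat $1/2$ for the intersection of two general matroids. There we do not know a form of negative dependence that serves both constraints.

\appendix

\section{Deferred Proofs}\label{app:deferred}

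We use one algorithmic result about convex bodies.

\begin{fact}[\cite{DFK91,KLS97}]\label{fact:sampling}
Let $\mathcal K\subseteq\R^d$ be a convex body given by a membership oracle. Suppose that $\mathcal K$ contains the Euclidean ball of radius $R_0$ about the origin and lies in the ball of radius $R_1$. Then one can sample a point whose law is within total variation distance $\epsilon$ of the uniform distribution on $\mathcal K$, in time $\poly(d,R_1/R_0,1/\epsilon)$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:wnr}]
We first prove (ii). Delete the elements with $\tilde x_j=0$. They will never be selected, and the WNR inequality holds trivially for them. Let $d$ be the number of remaining elements; we may assume $d\ge1$. None of them is a loop, and each satisfies $\gamma\le\tilde x_j<1$, where $\gamma=\epsilon/(2n)$.

\paragraph{The distribution.}
For $\omega\in\R^d$, define
\[
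\mu(\omega)=\max\{\omega(S):S\text{ independent}\},
\qquad
H(\omega)=\mu(\omega)-\tilde x\cdot\omega .
\]
The function $H$ is convex and positively homogeneous. Write $\omega=\omega^+-\omega^-$ for the decomposition into positive and negative parts. We have $\mu(\omega)=\mu(\omega^+)\ge x\cdot\omega^+$, and $\mu(\omega)\ge\|\omega^+\|_\infty$ because there are no loops. Hence $H(\omega)\ge\epsilon\,\mu(\omega)+\tilde x\cdot\omega^-$. Also $H(\omega)\le\mu(\omega)+\tilde x\cdot\omega^-$. Together these give
\begin{equation}\label{eq:Hbounds}
\gamma\|\omega\|_\infty\le H(\omega)\le\|\omega\|_1 .
\end{equation}
In particular, $e^{-H}$ is integrable. Draw $\omega$ with density proportional to $e^{-H(\omega)}$, and let $B$ be the independent set of maximum $\omega$-weight. Almost surely the coordinates of $\omega$ are distinct and nonzero. Then $B$ is unique, and it is the output of the greedy algorithm.

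\paragraph{Marginals.}
Fix an element $j$ and condition on the other coordinates $\omega_{-j}$. Let $B^0$ be the maximum-weight independent set of $M\setminus j$, and let $B^1$ be that of $M/j$. Both are determined by $\omega_{-j}$. Put $\tau=\omega(B^0)-\omega(B^1)$. Then $B=B^0$ if $\omega_j<\tau$, and $B=B^1+j$ if $\omega_j>\tau$. Moreover,
\[
\mu(\omega)=\omega(B^0)+\max\{\omega_j-\tau,0\}.
\]
So the conditional density of $z=\omega_j-\tau$ is proportional to $e^{\tilde x_jz}$ for $z<0$ and to $e^{-(1-\tilde x_j)z}$ for $z>0$, with the same constant. These two parts have masses $1/\tilde x_j$ and $1/(1-\tilde x_j)$. Therefore
\begin{equation}\label{eq:conditional}
\Pr[j\in B\mid\omega_{-j}]=\frac{1/(1-\tilde x_j)}{1/\tilde x_j+1/(1-\tilde x_j)}=\tilde x_j .
\end{equation}

\paragraph{Weak negative regression.}
For $i\ne j$, let $A_i=\{\ell\ne j:\omega_\ell>\omega_i\}$. The greedy algorithm puts $i$ in $B^0$ exactly when $\omega_i>0$ and $i$ is not spanned by $A_i$ in $M$. It puts $i$ in $B^1$ exactly when $\omega_i>0$ and $i$ is not spanned by $A_i+j$. Hence $B^1\subseteq B^0$. For every nondecreasing $h$, equation \eqref{eq:conditional} now gives
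\[
\E\bigl[\one[j\in B]\,h(B-j)\bigr]=\tilde x_j\,\E[h(B^1)]
\le\tilde x_j\,\E\bigl[\tilde x_j\,h(B^1)+(1-\tilde x_j)\,h(B^0)\bigr]
=\tilde x_j\,\E[h(B-j)].
\]

\paragraph{Sampling.}
Let $\mathcal K=\{\omega:H(\omega)\le1\}$, which is the polar body of $P(M)-\tilde x$. For every measurable cone $C$, homogeneity of $H$ gives
\[
\int_Ce^{-H(\omega)}\,d\omega=\int_0^\infty e^{-s}\vol(C\cap s\mathcal K)\,ds=d!\,\vol(C\cap\mathcal K).
\]
The weight vectors that produce a given set $B$ form a cone. So $B$ has the same law when $\omega$ is drawn uniformly from $\mathcal K$. By \eqref{eq:Hbounds}, $\mathcal K$ contains the Euclidean ball of radius $1/\sqrt d$ and lies in the ball of radius $\sqrt d/\gamma$. Membership in $\mathcal K$ is tested by one run of the greedy algorithm. We sample $\omega$ using Fact~\ref{fact:sampling} and return the greedy set, which is always independent. This proves (ii).

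\paragraph{Exact marginals.}
For (i), let $\epsilon\to0$, so that $\tilde x\to x$. The laws constructed above lie in the compact simplex of distributions on independent sets, so a subsequence converges. The marginals and both sides of each WNR inequality are continuous functions of the law. The limit therefore has marginals $x$ and satisfies WNR.
\end{proof}

\end{document}
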